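# Pták spaces need not be hypercomplete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in ZFC, a separable B-complete (Pták) locally convex space that is not hypercomplete. This answers a question going back to Kelley's 1958 paper on hypercomplete spaces. Assuming Jensen's principle ◇, we construct a nuclear Montel space with the same two completeness properties, and a nuclear Montel space that is $B_r$-complete but not B-complete. Consequently, neither "B-complete implies hypercomplete" nor "$B_r$-complete implies B-complete" is provable for barrelled spaces.

## 1. Introduction

All spaces are real, Hausdorff and locally convex. A set $A\subset E'$ is *nearly closed* if $A\cap K$ is $\sigma(E',E)$-closed for every $\sigma(E',E)$-closed equicontinuous set $K$. Four classical properties of $E$ require the nearly closed sets of a given kind to be closed.

| Property of $E$ | Nearly closed sets required to be closed |
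|---|---|
| Krein–Šmulian | convex sets |
| hypercomplete | absolutely convex sets |
| B-complete (Pták, fully complete) | linear subspaces |
| $B_r$-complete (infra-Pták) | dense linear subspaces |

The last two are the hypotheses of Pták's open mapping and closed graph theorems [10]; see also Collins [2]. Hypercompleteness and its dual description are due to Kelley [5]. We have

$$\text{Krein–Šmulian}\Rightarrow\text{hypercomplete}\Rightarrow\text{B-complete}\Rightarrow B_r\text{-complete}.$$

**Previous results.** Shavgulidze [12] showed in 1973 that the first implication cannot be reversed. Valdivia [15] showed the same for the third in 1984. To my knowledge, two questions have remained open:

1. Is every B-complete space hypercomplete?
2. Is every *barrelled* $B_r$-complete space B-complete?

See [6, §34] and [9, Chapter 7] for background. Related work includes [13] and [14], whose full texts I have not been able to consult.

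**New results.** The first question has a negative answer.

**Theorem A (ZFC).** *There are a separable Banach space $X$ and a locally convex topology $\tau$ on $X$, with $(X,\tau)'=X^*$, such that $(X,\tau)$ is B-complete but not hypercomplete.*

Under ◇, both questions have counterexamples that are Montel, and hence barrelled and reflexive.

**Theorem B (◇).** *There is a nuclear Montel space that is B-complete but not hypercomplete.*

**Theorem C (◇).** *There is a nuclear Montel space that is $B_r$-complete but not B-complete.*

The principle ◇ holds in Gödel's constructible universe [4]. So, if ZFC is consistent, it does not prove a positive answer to the second question. I do not know whether ◇ can be removed from Theorems B and C.

**The idea.** Ostrovskii [8, Theorems 2 and 3] distinguished convex from absolutely convex sets by their weak\* derived sets in duals of quasi-reflexive spaces. His proofs keep track of a *defect* in $(X^{**}/X)^*$, which records how a weak\* convergent net fails to converge weakly. Convex combinations cannot always correct the defect, but absolutely convex combinations can.

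We use this idea one level higher, to distinguish absolutely convex sets from subspaces. In Theorem A we prescribe which defects equicontinuous sets may have. In a suitable space, every infinite-dimensional closed subspace has continuum many independent defects, while the absolutely convex hull of a weakly Cauchy sequence has at most one. In Theorem B, a summing functional plays the role of Ostrovskii's bidual functional. Theorem C uses the same construction as Theorem B with a different parameter. The use of ◇ to choose sequences along ladders follows the familiar pattern of constructions by Ostaszewski and Shelah.

## 2. Standard facts

A *disc* is an absolutely convex set. We use the following facts; see [6, 11].

**(F1) Mackey–Arens.** Let $(E,F)$ be a dual pair. Let $\mathcal K$ be a family of $\sigma(F,E)$-compact discs that covers $F$ and is closed under finite sums. Give $E$ the topology of uniform convergence on the members of $\mathcal K$. Then $E'=F$, and the equicontinuous sets are the subsets of members of $\mathcal K$. In particular, $A\subset F$ is nearly closed exactly when $A\cap K$ is closed for every $K\in\mathcal K$.

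**(F2) Krein–Šmulian.** In the dual of a Fréchet space, every nearly closed convex set is weak\* closed.

**(F3)** Every $B_r$-complete space is complete. Every complete barrelled nuclear space is Montel.

Theorem A also uses two results on Banach spaces.

**(G) Gowers** [3]; see also the introduction of [1]. There is an infinite-dimensional Banach space with a boundedly complete basis that contains no copy of $\ell_1$, and all of whose infinite-dimensional closed subspaces have nonseparable dual.

**(OR) Odell–Rosenthal** [7]. If a separable Banach space $Z$ contains no copy of $\ell_1$, then every element of $Z^{**}$ is the $\sigma(Z^{**},Z^*)$-limit of a sequence in $Z$.

## 3. Proof of Theorem A

Let $Y$ be the space in (G). Its basis is boundedly complete, so after renorming $Y=X^*$ for a separable Banach space $X$. Write
$$\sigma=\sigma(Y,X),\qquad w=\sigma(Y^{**},Y^*).$$
Restriction to $X\subset Y^*$ defines a linear projection $\pi:Y^{**}\to Y$, which is $w$-to-$\sigma$ continuous. Its kernel is the space of defects. For $A\subset Y$, let $\widehat A$ denote the $w$-closure of $A$ in $Y^{**}$.

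Let $A$ be an infinite-dimensional norm-closed subspace of $Y$. Then $\widehat A$ is canonically $A^{**}$, and $\widehat A\cap Y=A$. By (OR), each element of $\widehat A$ is the $w$-limit of a sequence in $A$. By (G), $\widehat A$ is nonseparable. Thus $\widehat A/A$ is an infinite-dimensional Banach space, and its algebraic dimension is at least $\mathfrak c$.

### Step 1. Choosing the permitted defects

Since $Y$ is not reflexive, we can fix $u\in\ker\pi\setminus\{0\}$. Since $Y$ is separable, we can list all its norm-closed subspaces that are not $\sigma$-closed as $(A_\alpha)_{\alpha<\mathfrak c}$, allowing repetitions. They are all infinite-dimensional.

We choose recursively $z_\alpha\in\widehat{A_\alpha}$ such that
$$\pi z_\alpha\notin A_\alpha,\qquad z_\alpha\notin Y+\operatorname{span}\bigl(\{u\}\cup\{z_\beta:\beta<\alpha\}\bigr).\tag{1}$$

Each condition excludes a linear subspace of $\widehat{A_\alpha}$. The second excluded subspace is proper by the dimension bound above. For the first, (F2) gives a bounded net in $A_\alpha$ that $\sigma$-converges to a point outside $A_\alpha$. Any $w$-cluster point $z$ of this net lies in $\widehat{A_\alpha}$ and satisfies $\pi z\notin A_\alpha$. So that subspace is proper too. A vector space is not the union of two proper subspaces, and hence $z_\alpha$ exists.

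Put
$$W=Y+\operatorname{span}\{z_\alpha:\alpha<\mathfrak c\}.$$
By (1), $u$ and the $z_\alpha$ are linearly independent modulo $Y$. Therefore $u\notin W$.

### Step 2. The topology

Let $\mathcal K$ consist of all $\sigma$-compact discs $K\subset Y$ with $\widehat K\subset W$. Each such $K$ is norm-bounded, so $\widehat K$ is $w$-compact. It follows that $\mathcal K$ is closed under finite sums. It covers $Y$ because it contains the segments $[-y,y]$. Let $\tau$ be the topology on $X$ given by (F1).

Suppose that a sequence $(v_n)_{n\ge1}$ in $Y$ is $w$-convergent to $v\in Y^{**}$. Then
$$D=\Bigl\{t_0v+\sum_{n\ge1}t_nv_n:\ \sum_{n\ge0}|t_n|\le1\Bigr\}\tag{2}$$
is $w$-compact. Indeed, it is the image of the unit ball of $c^*$ under the adjoint of the operator $Y^*\to c$, $g\mapsto(g(v_n))_n$. Here $c$ is the Banach space of convergent sequences.

Suppose in addition that $v\in W$. The $\sigma$-compact disc $\pi D$ is contained in $D+[-1,1](\pi v-v)$, which is a $w$-compact subset of $W$. Hence $\pi D\in\mathcal K$. This disc contains every $v_n$, and $v_n\to\pi v$ in $\sigma$. We have proved:

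$(*)$ *If $A\subset Y$ is nearly closed, $v_n\in A$, and $v_n\to v\in W$ in the topology $w$, then $\pi v\in A$.*

### Step 3. The space is B-complete

Let $A\subset Y$ be a nearly closed subspace. Applying $(*)$ to norm-convergent sequences shows that $A$ is norm-closed.

If $A$ is not $\sigma$-closed, then $A=A_\alpha$ for some $\alpha$. Some sequence in $A$ is $w$-convergent to $z_\alpha\in W$. By $(*)$, $\pi z_\alpha\in A$, contradicting (1).

### Step 4. The space is not hypercomplete

Choose $g\in Y^*$ with $u(g)=1$. By (OR), choose $y_n\in Y$ with $y_n\to u$ in $w$. After deleting finitely many terms, we may assume that $g(y_n)>0$ for all $n$.

The operator $R:\ell_1\to Y$, $Rt=\sum t_ny_n$, is not onto. Otherwise $R^*$ would embed the nonseparable space $Y^*$ isomorphically into $c$. Fix $x\notin R(\ell_1)$, and consider the disc
$$C=\Bigl\{\sum_{n\ge1}t_n(x+y_n):\ \sum_{n\ge1}|t_n|\le1\Bigr\}.$$

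Let $D$ be the set (2) for $v_n=x+y_n$ and $v=x+u$. Since $u\notin W$, we have $D\cap W=C$. For $K\in\mathcal K$ we have $\widehat K\subset W$ and $\widehat K\cap Y=K$. Therefore
$$C\cap K=D\cap\widehat K.$$
This is a $w$-compact subset of $Y$, so it is $\sigma$-compact. Thus $C$ is nearly closed.

The points $x+y_n\in C$ converge in $\sigma$ to $\pi(x+u)=x$. Suppose that $x\in C$. Then
$$\Bigl(1-\sum t_n\Bigr)x=Rt$$
for some $t$ with $\|t\|_1\le1$. The choice of $x$ forces $\sum t_n=1$ and $Rt=0$. The first equality makes all $t_n$ nonnegative, so $g(Rt)>0$. This contradicts the second. Hence $C$ is not $\sigma$-closed. ∎

## 4. A construction of barrelled nuclear spaces

From now on assume ◇, in the following standard form. There are sets $Z_\delta\subset\mathbb N\times\delta$, for $\delta<\omega_1$, such that for every $Z\subset\mathbb N\times\omega_1$ the set
$$\{\delta:\ Z\cap(\mathbb N\times\delta)=Z_\delta\}$$
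is stationary. Here $\mathbb N=\{1,2,\dots\}$.

Let $\Sigma$ be the space of countably supported vectors in $\mathbb R^{\omega_1}$, with unit vectors $e_\gamma$. Let $P_\alpha$ be multiplication by the indicator function of $[0,\alpha)$. Since ◇ implies the continuum hypothesis, we can write $\Sigma=\{y_\xi:\xi<\omega_1\}$.

The construction depends on a sequence of sets $G_n\subset\Sigma\setminus\{0\}$, which is arbitrary in this section.

### 4.1. The compact discs

We define recursively a set $S$ of countable limit ordinals, increasing countable families $\mathcal K_\alpha$ of pointwise compact discs, and vector spaces $F_\alpha=\bigcup\mathcal K_\alpha$. All vectors in $F_\alpha$ will be supported in $[0,\alpha)$.

At a limit stage $\delta$, ask whether there are ordinals $\delta_1<\delta_2<\cdots$ with supremum $\delta$, and vectors $d_n$, such that for every $n$
$$d_n\in G_n\cap\bigcup_{\alpha<\delta}F_\alpha,\qquad \operatorname{supp}d_n\subset[\delta_n,\delta_{n+1}),\qquad d_n\in\{y_\xi:(n,\xi)\in Z_\delta\}.\tag{3}$$
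If so, put $\delta$ in $S$, fix such ordinals $\delta_n$ and vectors $d_n^\delta$, and set
$$K_{\delta,m}=\Bigl\{\sum_n t_nd_n^\delta:\ |t_n|\le n^m\text{ for all }n\Bigr\}\qquad(m\in\mathbb N).$$
The sums are pointwise, and their terms have disjoint supports. Thus $K_{\delta,m}$ is a continuous image of a product of compact intervals, and is pointwise compact.

At every stage $\alpha$, let $\mathcal K_\alpha$ consist of $\{0\}$ and all finite sums, with repetitions allowed, of the sets
$$[-1,1]e_\gamma\quad(\gamma<\alpha),\qquad K_{\delta,m}\quad(\delta\in S,\ \delta\le\alpha,\ m\in\mathbb N).$$

Finally, put $\mathcal K=\bigcup_{\alpha<\omega_1}\mathcal K_\alpha$ and $F=\bigcup_{\alpha<\omega_1}F_\alpha$. Let $T$ be the set of countable limit ordinals outside $S$. It contains every limit $\delta$ with $Z_\delta=\emptyset$, so it is stationary.

**Lemma 1.**

**(a)** *For $K\in\mathcal K$ and $\alpha<\omega_1$, the set $P_\alpha K$ lies in a member of $\mathcal K_\alpha$. In particular, $P_\alpha$ projects $F$ onto $F_\alpha$.*

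**(b)** *Let $K\in\mathcal K$. If $\delta\in T$, then $P_\delta=P_\beta$ on $K$ for some $\beta<\delta$. If $\delta\in S$, then for all sufficiently large $N$, every $x\in K$ satisfies*
$$(P_\delta-P_{\delta_N})x=\sum_{n\ge N}t_nd_n^\delta\tag{4}$$
*for suitable scalars $t_n$.*

**(c)** *Each $K\in\mathcal K$ is contained in some $L\in\mathcal K$ such that $K$ is separable for the gauge norm $\|\cdot\|_L$ of $L$.*

**(d)** *If $K^\delta\in\mathcal K_\delta$ is given for all sufficiently large $\delta\in T$, then $K^\delta$ is the same set for uncountably many $\delta$.*

**(e)** *Let $D_n\subset F\cap G_n$ for $n\in\mathbb N$. Suppose that for all $n$ and all $\alpha<\omega_1$, some $d\in D_n$ satisfies $P_\alpha d=0$. Then there is $\delta\in S$ with $d_n^\delta\in D_n$ for every $n$.*

*Proof.* (a) Use induction on the stage at which $K$ appears. It suffices to treat the generating sets, and the only nontrivial case is $K=K_{\delta,m}$ with $\delta>\alpha$. Only finitely many of the vectors $P_\alpha d_n^\delta$ are nonzero, and they belong to $F_\alpha$ by the induction hypothesis. So $P_\alpha K$ is a bounded subset of a finite-dimensional subspace of $F_\alpha$. Such a set lies in a member of $\mathcal K_\alpha$.

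(b) By (a), $P_\delta K\subset K'+K''$, where $K'\in\mathcal K_\beta$ for some $\beta<\delta$ and $K''$ is a finite sum of sets $K_{\delta,m}$. If $\delta\in T$, then $K''=\{0\}$. If $\delta\in S$, then (4) holds whenever $\delta_N\ge\beta$.

(c) For $\sum t_nd_n^\delta\in K_{\delta,m}$, the tail over $n\ge N$ belongs to $N^{-1}K_{\delta,m+1}$. Hence $K_{\delta,m}$ is totally bounded for the gauge of $K_{\delta,m+1}$. Obtain $L$ from $K$ by replacing each summand $K_{\delta,m}$ by $K_{\delta,m+1}$. Then $K$ is totally bounded for $\|\cdot\|_L$.

(d) For $\delta\in T$ we have $\mathcal K_\delta=\bigcup_{\beta<\delta}\mathcal K_\beta$. By Fodor's pressing-down lemma, there is $\beta$ with $K^\delta\in\mathcal K_\beta$ for stationarily many $\delta$. The family $\mathcal K_\beta$ is countable, which gives the claim.

(e) Let $Z=\{(n,\xi):y_\xi\in D_n\}$. For each $n$ and $\alpha$, choose $\xi(n,\alpha)$ with $y_{\xi(n,\alpha)}\in D_n$ and $P_\alpha y_{\xi(n,\alpha)}=0$. Choose a countable ordinal $\varphi(\alpha)>\alpha$ such that, for all $n$,
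$$\xi(n,\alpha)<\varphi(\alpha),\qquad y_{\xi(n,\alpha)}\in F_{\varphi(\alpha)}.$$
The limit ordinals closed under $\varphi$ form a closed unbounded set. Take one of them, $\delta$, with $Z_\delta=Z\cap(\mathbb N\times\delta)$. Choose $(\delta_n)$ cofinal in $\delta$ with $\delta_{n+1}\ge\varphi(\delta_n)$. The vectors $y_{\xi(n,\delta_n)}$ satisfy (3), so $\delta\in S$. By the last condition in (3), the vectors actually chosen at stage $\delta$ also satisfy $d_n^\delta\in D_n$. ∎

### 4.2. The space $E$

Let $E$ be the space of linear functionals $f$ on $F$ such that

- $f$ is continuous on every $K\in\mathcal K$ for the pointwise topology, and
- $f=f\circ P_\alpha$ for some $\alpha<\omega_1$.

The coordinate functionals belong to $E$. Hence $(E,F)$ is a dual pair, and $\sigma(F,E)$ agrees with the pointwise topology on each $K\in\mathcal K$. Give $E$ the topology in (F1). Topological terms in $F$ will refer to $\sigma(F,E)$. The second condition in the definition of $E$ gives
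$$e_\gamma\to0\quad\text{in }\sigma(F,E)\quad\text{as }\gamma\to\omega_1.\tag{5}$$

Let $E_\alpha$ be the space of all linear functionals on $F_\alpha$ that are pointwise continuous on each member of $\mathcal K_\alpha$. Under uniform convergence on this countable family, $E_\alpha$ is a Fréchet space. By (F1), its dual is $F_\alpha$. By Lemma 1(a), $g\circ P_\alpha\in E$ for every $g\in E_\alpha$.

**Lemma 2.** *The space $E$ is nuclear and barrelled.*

*Proof.* Its topology is generated by the seminorms $|f(e_\gamma)|$ and
$$\sup_{x\in K_{\delta,m}}|f(x)|=\sum_n n^m|f(d_n^\delta)|.$$
The equality uses the continuity of $f$ on $K_{\delta,m}$. Thus $E$ embeds topologically in a product of lines and copies of the space of rapidly decreasing sequences. So $E$ is nuclear.

Let $B\subset F$ be $\sigma(F,E)$-bounded. For $\delta\in T$, the set $P_\delta B$ is $\sigma(F_\delta,E_\delta)$-bounded. By the Banach–Steinhaus theorem, it lies in some $K^\delta\in\mathcal K_\delta$. By Lemma 1(d), a single $K\in\mathcal K$ contains $P_\delta B$ for uncountably many $\delta$. Each $x\in B$ equals $P_\delta x$ for all large $\delta$, so $B\subset K$. Thus weak\* bounded sets are equicontinuous, and $E$ is barrelled. ∎

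### 4.3. Nearly closed subspaces

**Lemma 3.** *Let $A\subset F$ be a nearly closed subspace that is not closed. Then $P_\delta A\not\subset A$ for all sufficiently large $\delta<\omega_1$.*

*Proof.* Suppose that $P_\delta A\subset A$ for unboundedly many $\delta$. Given $x\in F\setminus A$, choose such a $\delta$ with $x\in F_\delta$. The subspace $P_\delta A=A\cap F_\delta$ is nearly closed in $E_\delta'$. By (F2), some $g\in E_\delta$ vanishes on it and has $g(x)\ne0$. Then $g\circ P_\delta\in E$ vanishes on $A$ but not at $x$. Hence $A$ is closed, a contradiction. ∎

**Lemma 4.** *Let $A\subset F$ be nearly closed, $r\in F$ and $L\in\mathcal K$. Suppose that for all $n\in\mathbb N$ and $\alpha<\omega_1$ there is $d\in F\cap G_n$ with*
$$P_\alpha d=0,\qquad r+d\in A+n^{-1}L.$$
*Then $r\in A$.*

*Proof.* Apply Lemma 1(e) to $D_n=\{d\in F\cap G_n:r+d\in A+n^{-1}L\}$. We obtain $\delta\in S$ and $k_n\in L$ with $r+d_n^\delta-k_n/n\in A$ for every $n$. These vectors lie in a single member of $\mathcal K$ and converge pointwise to $r$. ∎

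We will use an elementary condensation principle. If $(p_i)_{i\in I}$ is an uncountable family in a separable metric space, then there is $i_0\in I$ such that every ball about $p_{i_0}$ contains $p_i$ for uncountably many indices $i$.

**Lemma 5.** *Let $A\subset F$ be a nearly closed subspace. Suppose that, for all sufficiently large $\delta\in T$, we are given $a_\delta\in A$ with $r_\delta:=P_\delta a_\delta\notin A$. Put $z_\delta=a_\delta-r_\delta$, so that $z_\delta\ne0$ and $P_\delta z_\delta=0$. Then there are an uncountable $I\subset T$ and $L\in\mathcal K$ such that*

1. *$\{r_\delta:\delta\in I\}$ is a $\|\cdot\|_L$-separable subset of $L$;*
2. *$z_\delta\notin\bigcap_nG_n$ for every $\delta\in I$.*

*Proof.* Parts (a), (d) and (c) of Lemma 1 give $I$ and $L$ satisfying the first assertion. It suffices to show that
$$J=\Bigl\{\delta\in I:\ z_\delta\in\bigcap_nG_n\Bigr\}$$
is countable, since we can then remove it from $I$.

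Suppose that $J$ is uncountable. By condensation, there is $r=r_{\delta_0}\notin A$ such that, for every $n$, uncountably many $\delta\in J$ satisfy $\|r-r_\delta\|_L<1/n$. For these $\delta$,
$$r+z_\delta=a_\delta+(r-r_\delta)\in A+n^{-1}L.$$
Lemma 4 gives $r\in A$, a contradiction. ∎

## 5. Proof of Theorem B

For $x\in\Sigma$, put $\|x\|_1=\sum_\gamma|x(\gamma)|\in[0,\infty]$. When this is finite, put $h(x)=\sum_\gamma x(\gamma)$. Apply Section 4 with
$$G_n=\{x:\|x\|_1=\infty\}\ \cup\ \{x:\ 0<\|x\|_1<\infty,\ |h(x)|\le\|x\|_1/n\}.$$

### The space $E$ is B-complete

Suppose that $A\subset F$ is a nearly closed subspace that is not closed. Use Lemma 3 to choose vectors $a_\delta$ as in Lemma 5, and take the resulting $r_\delta$, $z_\delta$, $I$ and $L$. By assertion 2 of that lemma, $0<\|z_\delta\|_1<\infty$ for $\delta\in I$.

Apply condensation to the triples
$$\bigl(r_\delta,\ h(z_\delta),\ \|z_\delta\|_1\bigr),\qquad\delta\in I,$$
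using $\|\cdot\|_L$ in the first coordinate. We obtain one of these triples, $(r,b,\rho)$, with $r\notin A$ and $\rho>0$.

Fix $n$ and $\alpha$. Choose $M>0$ and then $\varepsilon>0$ with
$$M\rho\ge n(|b|+1),\qquad \varepsilon\le\rho/2,\qquad(2M+1)\varepsilon\le1/n.$$
Uncountably many indices have triples within $\varepsilon$ of $(r,b,\rho)$ in each coordinate. Among them choose $\beta\ge\alpha$, and then $\gamma>\beta$ above the support of $z_\beta$. Put
$$d=(M+1)z_\beta-Mz_\gamma.$$
Then $P_\alpha d=0$. The two summands have disjoint supports, so
$$\|d\|_1\ge(2M+1)\rho/2\ge n(|b|+1).$$
On the other hand,
$$|h(d)|\le|b|+(2M+1)\varepsilon\le|b|+1.$$
Thus $d\in G_n$. Finally, because $A$ is a linear subspace,
$$r+d=\bigl((M+1)a_\beta-Ma_\gamma\bigr)+(M+1)(r-r_\beta)-M(r-r_\gamma)\in A+n^{-1}L.$$
Lemma 4 gives $r\in A$, a contradiction.

Hence $E$ is B-complete. By Lemma 2 and (F3), it is a nuclear Montel space.

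### The space $E$ is not hypercomplete

Let
$$B=\{x\in F:\|x\|_1\le1\},\qquad C=\{x\in B:h(x)=0\}.$$
The disc $C$ contains $(e_0-e_\gamma)/2$ for every $\gamma$, but does not contain $e_0/2$. By (5), it is not closed.

Fix $K\in\mathcal K$. The set $K\cap B$ is compact, since $\|\cdot\|_1$ is pointwise lower semicontinuous. We prove by induction on $\alpha$ that $h\circ P_\alpha$ is continuous on $K\cap B$.

The case $\alpha=0$ is trivial. A successor step adds one coordinate functional. At $\delta\in T$, Lemma 1(b) reduces the claim to an earlier stage.

Let $\delta\in S$, let $N$ be large enough for (4), and let $x\in K\cap B$. The terms in (4) have disjoint supports, so $\sum_{n\ge N}\|t_nd_n^\delta\|_1\le1$. In particular, $t_n=0$ whenever $\|d_n^\delta\|_1=\infty$. Since $d_n^\delta\in G_n$,
$$|h(P_\delta x)-h(P_{\delta_N}x)|\le\sum_{n\ge N}\frac{\|t_nd_n^\delta\|_1}{n}\le\frac1N.$$
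So $h\circ P_\delta$ is a uniform limit of continuous functions on $K\cap B$. This completes the induction.

For large $\alpha$, the map $P_\alpha$ is the identity on $K$. Hence $h$ is continuous on $K\cap B$, and $C\cap K$ is closed. Thus $C$ is a nearly closed disc that is not closed. ∎

## 6. Proof of Theorem C

Call an ordinal *odd* if it has the form $\lambda+2k+1$, where $\lambda$ is zero or a limit and $k\ge0$ is an integer. Call the other ordinals *even*. Apply Section 4 with
$$G_n=G:=\{x\in\Sigma:\ x(\gamma)\ne0\text{ for some odd }\gamma\}\qquad\text{for all }n.$$

### The space $E$ is $B_r$-complete

Suppose that $A\subset F$ is a dense nearly closed subspace that is not closed. For every sufficiently large $\delta\in T$, consider the subspaces
$$\{a\in A:P_\delta a\in A\}\qquad\text{and}\qquad\{a\in A:a(\delta+1)=0\}.$$
The first is a proper subspace of $A$ by Lemma 3. The second is proper because $A$ is dense and the coordinate functional at $\delta+1$ is a nonzero element of $E$. Choose $a_\delta\in A$ outside both.

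Then $P_\delta a_\delta\notin A$. Also $a_\delta-P_\delta a_\delta\in G$, since $\delta+1$ is odd. This holds for every sufficiently large $\delta\in T$, contradicting Lemma 5.

Hence $E$ is $B_r$-complete. By Lemma 2 and (F3), it is a nuclear Montel space.

### The space $E$ is not B-complete

Let
$$V=\{x\in F:\ x(\gamma)=0\text{ for all odd }\gamma\}.$$
Fix $K\in\mathcal K$. We prove by induction on $\alpha$ that all vectors in $P_\alpha(V\cap K)$ are supported in one finite set.

The case $\alpha=0$ and the successor steps are immediate. At $\delta\in T$, use Lemma 1(b).

Let $\delta\in S$, and fix $N$ large enough for (4). For $x\in V\cap K$, the left side of (4) vanishes at every odd coordinate. The vectors $d_n^\delta$ have disjoint supports, and each has a nonzero odd coordinate. Therefore all the coefficients in (4) vanish. So $P_\delta=P_{\delta_N}$ on $V\cap K$, which completes the induction.

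Taking $\alpha$ large, we see that all vectors of $V\cap K$ are supported in one finite set. Thus every vector in $V$ has finite support. Moreover, every subspace $H\subset V$ is nearly closed, because $H\cap K$ is the intersection of $K$ with the finite-dimensional space $H\cap\operatorname{span}(V\cap K)$.

In particular,
$$H=\Bigl\{x\in V:\ \sum_\gamma x(\gamma)=0\Bigr\}$$
is nearly closed. It contains $e_0-e_\gamma$ for every even $\gamma$, but does not contain $e_0$. By (5), it is not closed. Hence $E$ is not B-complete. ∎
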